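\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\x}{{\mathbf x}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\XF}{X^{(f)}}
\newcommand{\card}{\mathrm{card}\,}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{open}[theo]{Open Question}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.\,}}%
{\hfill\textbf{\itshape q.e.d.}\par\medskip}

\begin{document}
\title{\bf Randomness Relative to Arbitrary Cantor Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that we are shown the Cantor digits of a real number, but not the
alphabets from which they were drawn. If the digits cannot be compressed, must
the real be random? The answer is known to be positive when the sequence of
alphabets is computable. We prove, for arbitrary sequences of alphabets, that it
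is positive if and only if that sequence is $K$-trivial. We also prove that
random reals have incompressible digits for all sequences of alphabets in a
given Turing degree if and only if the degree is $K$-trivial.
\end{abstract}

\section{Unknown Alphabets and the Cantor Expansion}

A {\it sequence of scales} is any sequence $f=(b_1,b_2,\ldots)$ of integers
$b_n\ge2$. Put $B_0=1$ and $B_n=b_1\cdots b_n$. Each $\alpha\in[0,1)$ can be
written in exactly one way as
\[
\alpha=\sum_{n\ge1}\frac{x_n}{B_n},\qquad x_n\in\{0,\ldots,b_n-1\},
\]
with $x_n<b_n-1$ infinitely often. The sequence $\x=x_1x_2\ldots$ is the
{\it Cantor expansion}, or $f$-expansion, of $\alpha$.

For constant scales, the Martin-L\"of randomness of the expansion depends only
on $\alpha$ (see \cite{cj,hw,staiger}). Calude, Staiger and Svozil \cite{css}
compared the randomness of $\alpha$ with the condition
\begin{equation}\label{incompressible}
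H(x_1\ldots x_n)\ge\log B_n-O(1),
\end{equation}
where $H$ is self-delimiting program-size complexity. For computable $f$ they
showed that randomness implies (\ref{incompressible}). They proved the converse
for bounded computable $f$ and asked about unbounded $f$.

The computable case is by now settled. The authors of \cite{css} reduced their
question to the statement that incompressibility along an infinite computable
set of lengths implies randomness. This statement was proved by Fortnow and by
Nies, Stephan and Terwijn (see \cite{nst} and \cite[Proposition 6.1.4]{dh}), and
extended by Barmpalias, Lewis-Pye and Li \cite{bll} to lengths computed, in a
self-delimiting way, from the sequence itself. The computable case is also
covered by the general theory of randomness for computable measures \cite{hr}.
Other properties do depend on the scales: see \cite{ailt,nps} for dimension,
\cite{bb} for normality with limit computable scales, and \cite{kh} for
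Kolmogorov--Loveland randomness.

Neither the randomness of $\alpha$ nor (\ref{incompressible}) needs $f$ to be
computable, so one can ask for the exact range of the theorem. Our main result,
Theorem~\ref{main}, gives it:
\begin{center}\it
Condition (\ref{incompressible}) characterizes the random reals if and only if
$f$ is $K$-trivial.
\end{center}
The boundary is the same for the single implication asked about in \cite{css},
from (\ref{incompressible}) to randomness. No bound on the size or the growth of
the scales is assumed. The other implication is treated in Theorem~\ref{second}.

Sufficiency follows quickly from the theorem of Nies and Hirschfeldt that
$K$-trivial oracles do not help compression \cite{nies}. The work lies in
necessity. The closest result known to us is due to Kuyper and Miller \cite{km}:
a set is $K$-trivial exactly when its symmetric difference with every random set
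is random. Our general plan, which extracts short descriptions from an open
cover of nearly independent sets, comes from the study of lowness (see
\cite{kms,bm}). That plan works with one known measure. Here each guess at the
scales gives a different measure on the digits, and two such measures may be
equivalent or singular. Lemmas~\ref{separation} and~\ref{overlap} deal with this
difficulty.

\section{Examples}

We start with an example in which a random real has compressible digits. Read
the bits of a random $\alpha$ from left to right. If the next bit is $1$, choose
the scale $2$ and consume this bit. If it is $0$, choose the scale $4$ and
consume two bits. All the resulting Cantor digits are $0$ or $1$, so
$H(x_1\ldots x_n)\le n+2\log n+O(1)$. Asymptotically half of the bits of
$\alpha$ are zeros, and each scale $4$ consumes at most two of them. Hence
$\log B_n\ge 6n/5$ for large $n$, and (\ref{incompressible}) fails.

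Our second example shows why it is hard to recover the scales. Let $f$ begin
with $2,3$, let $f'$ begin with $3,2$, and let them agree afterwards. An
expansion beginning with $00$ or $01$ has the same value for $f$ and for $f'$.
So, with probability $1/3$, even the digits and the value together do not reveal
the exchange. We shall have to choose the reals on which two sequences of scales
are compared.

\section{Notation and Basic Results}

Logarithms are to base $2$, $\lambda$ is Lebesgue measure, $|I|$ is the length
of an interval $I$, and $\{\alpha\}$ is the fractional part of $\alpha$.
{\it Words} are elements of $\N^*$. We write $|\sigma|$ for the length of a word,
$\sqsubseteq$ for the prefix relation, and $\x(n)$ for the prefix of length $n$
of a sequence $\x$. Subsets of $\N$ are identified with binary sequences.

The set of $f$-expansions of reals in $[0,1)$ is $\XF$, and $\alpha^{\x}$ is the
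value of $\x\in\XF$. A word $\sigma=x_1\ldots x_n$ is {\it $f$-admissible} if
$x_t<b_t$ for all $t\le n$. The reals whose $f$-expansion begins with such a
word form a half-open interval $I_f(\sigma)$ of length $\mu_f(\sigma)=1/B_n$.

We fix a universal self-delimiting machine, independent of $f$, and use $H$ for
the complexity of words and other finite objects. With an oracle $A$ we write
$H^A$. A {\it test} is a uniformly computably enumerable (c.e.) sequence of open
sets $(O_d)$ with $\lambda(O_d)\le2^{-d}$. A real is {\it random} if it lies
outside $\bigcap_dO_d$ for every test. We use the following standard facts,
which hold relative to any oracle (see \cite{dh}).
\begin{itemize}
\item {\it Coding theorem.} If $p\ge0$ is lower semicomputable and
$\sum_\sigma p(\sigma)<\infty$, then $H(\sigma)\le-\log p(\sigma)+O(1)$.
\item {\it Solovay's criterion.} A random real lies in only finitely many members
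of any c.e.\ set of rational intervals of finite total length.
\item {\it Levin--Schnorr theorem.} A real is random if and only if its first $n$
bits have complexity at least $n-O(1)$.
\end{itemize}

A set $A$ is {\it $K$-trivial} if $H(A(n))\le H(n)+O(1)$. There are
noncomputable $K$-trivial sets, but only countably many (see \cite{dh}). By
\cite[Theorem 6.2]{nies} and its easy converse,
\begin{equation}\label{low}
A\text{ is $K$-trivial}\quad\Longleftrightarrow\quad
H(\sigma)\le H^A(\sigma)+O(1)\text{ for all }\sigma .
\end{equation}
In particular, $K$-triviality depends only on the Turing degree. We call $f$
{\it $K$-trivial} if the set $\{B_n:n\ge1\}$, which has the same degree as $f$,
is $K$-trivial.

The next two lemmas are standard. The second is the computable case mentioned
above, relativized to $f$.

\begin{lem}\label{intervals}
If $\alpha$ is random relative to $A$, then for each $\kappa\in\N$ only finitely
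many half-open rational intervals $I\ni\alpha$ satisfy
$H^A(I)\le-\log|I|+\kappa$.
\end{lem}
\begin{proof}
The intervals satisfying the inequality form an $A$-c.e.\ set of total length at
most $2^\kappa\sum_I2^{-H^A(I)}\le2^\kappa$. Apply Solovay's criterion.
\end{proof}

\begin{lem}\label{relative}
For every $f$ and $\x\in\XF$ the following are equivalent:
(i) $\alpha^{\x}$ is random relative to $f$;
(ii) $H^f(\x(n))-\log B_n\to\infty$;
(iii) $H^f(\x(n))\ge\log B_n-O(1)$.
\end{lem}
\begin{proof}
The oracle $f$ computes $I_f(\sigma)$ from $\sigma$, so (i) implies (ii) by
Lemma~\ref{intervals}. Clearly (ii) implies (iii).

Let $\alpha^{\x}$ fail a test $(U_s)$ relative to $f$. Let $S_s$ consist of the
prefix-minimal admissible words $\sigma$ such that $I_f(\sigma)$ lies in one of
the first $|\sigma|$ open intervals enumerated into $U_{2s}$. These sets are
uniformly decidable in $f$, each contains a prefix of $\x$, and
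$\sum_s\sum_{\sigma\in S_s}2^s\mu_f(\sigma)\le\sum_s2^{-s}$. By the coding
theorem, $H^f(\sigma)\le\log B_{|\sigma|}-s+O(1)$ for $\sigma\in S_s$. So (iii)
fails.
\end{proof}

We shall also use an elementary estimate. If $Y\subseteq{\mathbb R}$ has period
$1/L$ and fills a fraction $v$ of each period, then for every interval $I$,
\begin{equation}\label{periodic}
v\,(|I|-1/L)\le\lambda(Y\cap I)\le v\,(|I|+1/L).
\end{equation}

\section{Random Sequences Relative to Arbitrary Scales}

We keep the terminology of \cite{css}, now for arbitrary $f$. A sequence
$\x\in\XF$ is {\it Cantor--random} if $\alpha^{\x}$ is random. It is {\it weakly
Chaitin--Cantor--random} if (\ref{incompressible}) holds, and {\it strongly
Chaitin--Cantor--random} if $H(\x(n))-\log B_n\to\infty$. None of these
definitions uses an oracle.

\begin{theo}\label{main}
For every sequence of scales $f$ the following statements are equivalent:
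\begin{enumerate}
\item The sequence $f$ is $K$-trivial.
\item The three notions of randomness above coincide on $\XF$.
\item Every weakly Chaitin--Cantor--random $\x\in\XF$ is Cantor--random.
\item Every strongly Chaitin--Cantor--random $\x\in\XF$ is Cantor--random.
\end{enumerate}
\end{theo}

The proof rests on the following lemma, which is proved in the next section. Put
$\varepsilon=2^{-19}$.

\begin{lem}\label{cover}
There is a test $(O_d)$, with $O_d\subseteq(0,1)$, which has the following
property. Let $f$ be a sequence of scales and let $p:\N^*\to[0,\infty)$ be lower
semicomputable with $\sum_\sigma p(\sigma)\le\varepsilon$. Suppose that, for some
$d$, the $f$-expansion of almost every $\alpha\in O_d$ has a prefix $\sigma$ with
$p(\sigma)>\mu_f(\sigma)$. Then $f$ is $K$-trivial.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f$ is $K$-trivial, then $H^f=H+O(1)$ by (\ref{low}). By the Levin--Schnorr
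theorem, randomness relative to $f$ is then ordinary randomness, and
Lemma~\ref{relative} gives statement 2. The implications
$2\Rightarrow3\Rightarrow4$ are immediate. We assume that $f$ is not
$K$-trivial and refute statement 4.

List the half-open rational subintervals $J_0,J_1,\ldots$ of $[0,1)$, and let
$\psi_e$ be the increasing affine map of $[0,1)$ onto $J_e$. The sets
$V_s=\bigcup_e\psi_e(O_{s+e+1})$ form a test. Put
\[
M(\sigma)=\sum_{\rho\sqsupseteq\sigma}2^{-H(\rho)} .
\]
For fixed $\eta>0$,
\begin{equation}\label{tail}
\lambda\{\alpha^{\x}:M(\x(n))>\eta/B_n\}\le
\eta^{-1}\sum_{|\rho|\ge n}2^{-H(\rho)}\longrightarrow0\qquad(n\to\infty).
\end{equation}
We construct admissible words $\sigma_0\sqsubset\sigma_1\sqsubset\cdots$ such
that
\begin{enumerate}
\item[(a)] $M(\sigma_s)\le\varepsilon2^{-s}\mu_f(\sigma_s)$;
\item[(b)] the closure of $I_f(\sigma_{s+1})$ lies in $V_s\cap I_f(\sigma_s)$;
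\item[(c)] $2^{-H(\rho)}\le2^{-s}\mu_f(\rho)$ whenever
$\sigma_s\sqsubseteq\rho\sqsubseteq\sigma_{s+1}$.
\end{enumerate}
The word $\sigma_0$ exists by (\ref{tail}). Given $\sigma_s$, let $n=|\sigma_s|$
and $J_e=I_f(\sigma_s)$. The sequence $f'=(b_{n+1},b_{n+2},\ldots)$ is not
$K$-trivial. The function
\[
p(\sigma)=2^sB_n\,2^{-H(\sigma_s\sigma)}
\]
is lower semicomputable, and its sum is at most $\varepsilon$ by (a). Apply
Lemma~\ref{cover} to $f'$, $p$ and $d=s+e+1$, and then apply the map $\psi_e$. We
obtain a set $Y\subseteq\psi_e(O_d)$ of positive measure such that the inequality
in (c) holds for every prefix $\rho\sqsupseteq\sigma_s$ of the expansion of every
$\alpha\in Y$.

The set $\psi_e(O_d)$ is open and lies in $V_s\cap I_f(\sigma_s)$. So, for each
$\alpha\in Y$, all sufficiently long prefixes of its expansion satisfy (b).
Together with (\ref{tail}), this gives an $\alpha\in Y$ and a prefix
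$\sigma_{s+1}$ of its expansion which satisfies (b), (c), and (a) for $s+1$.

By (b), the intervals $I_f(\sigma_s)$ have a common point, which lies in every
$V_s$ and so is not random. Its expansion $\x$ extends every $\sigma_s$. By (c),
$H(\x(n))\ge\log B_n+s$ for all $n\ge|\sigma_s|$.
\end{proof}

\section{Recovering the Scales from a Cover}

We now prove Lemma~\ref{cover}. The {\it $k$-trunk} of a sequence of scales
$g=(g_1,g_2,\ldots)$ is its longest initial segment with product at most $2^k$.
Our aim is to describe the $k$-trunk of $f$ with $H(k)+O(1)$ bits.

The test will place a periodic pattern in each small dyadic interval, with a
different period in each. If two sequences of scales send the same digits to
different small intervals, they meet patterns of very different periods. The
function $p$ then has to cover these patterns almost separately. Since its sum
is small, it can do so for only a few trunks.

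\subsection*{The test}

Fix a computable list $(k_j,l_j)_{j\ge1}$ of all pairs of positive integers with
$k_j,l_j\le j$. Put $w_j=2^{-l_j}$, so $w_j\ge2^{-j}$. A {\it cell of rank $j$}
is a half-open dyadic subinterval of $[0,1)$ of length $2^{-10j}$. Order all
cells by rank, and within a rank from left to right; denote this order by
$\prec$. Give the first cell the {\it frequency} $2^{20}$. The frequency $L_c$ of
any later cell $c$, of rank $j$, is $2^{20j}$ times that of its predecessor.
Define
\[
Z_c=\{\alpha\in c:\{L_c\alpha\}<w_j\},\qquad
T_j=\bigcup_{c\text{ of rank }j}Z_c .
\]
Each cell consists of whole periods, so $\lambda(Z_c)=w_j|c|$ and
$\lambda(T_j)=w_j$. The numbers $1/L_c$, for $c$ of rank $j$, add up to at most
$2\cdot2^{-20j}$. Hence (\ref{periodic}) gives
\begin{equation}\label{coarse}
\lambda(T_j\cap I)\le3w_j|I|\qquad\text{for every interval $I$ with }
|I|\ge2^{-20j}.
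\end{equation}
Let $O_d$ be the union of the interiors of the sets $T_j$ with $l_j>H(k_j)+d$.
These sets are uniformly c.e., and $\lambda(O_d)\le\sum_k2^{-H(k)-d}\le2^{-d}$.

An {\it item of rank $j$} is a triple $(j,g,E)$, where $g$ is a sequence of
scales and $E$ is a union of cells of rank $j$ with $\lambda(E)\ge1/16$. A
$g$-admissible word $\sigma$ is {\it long} for this item if
$\mu_g(\sigma)<2^{-20j}$. Items of different ranks are always called {\it
separated}. Items $(j,g,E)$ and $(j,g',E')$ are {\it separated} if there is no
word $\sigma$, long for both, such that $I_g(\sigma)$ and $I_{g'}(\sigma)$ meet
one and the same cell of rank $j$ contained in $E\cap E'$.

\subsection*{Two combinatorial lemmas}

\begin{lem}\label{separation}
From any $2^r$ sequences of scales with distinct $k_j$-trunks one can choose $r$
sequences and extend them to $r$ pairwise separated items of rank $j$.
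\end{lem}
\begin{proof}
Write $k=k_j$. Let $\cal G$ be a finite set of at least two sequences with
distinct $k$-trunks. We find $g\in\cal G$, a set $E$, and
${\cal G}'\subseteq{\cal G}\setminus\{g\}$ containing at least half of $\cal G$,
such that $(j,g,E)$ is separated from every item $(j,g',E')$ with
$g'\in{\cal G}'$. Repeating this step $r$ times proves the lemma.

Let $t$ be the first position at which the members of $\cal G$ do not all agree,
and let $B$ be the product of their first $t-1$ scales. As the trunks are
distinct, $B\le2^k$, and at most one member has $Bg_t>2^k$. Consider the group of
members whose $t$th scale is least, and the group whose $t$th scale is greatest.
One of these groups contains at most half of $\cal G$. Choose $g$ in it, let
${\cal G}'$ be the complement of the group, and put $b=g_t$. Then
\[
B\min(b,g'_t)\le2^k\qquad\text{for all }g'\in{\cal G}'.
\]

For $\alpha\in[0,1)$ write $y=\{B\alpha\}$ and $by=x+z$, where $x$ is an integer
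and $0\le z<1$. Thus $x$ is the $t$th digit of the $g$-expansion of $\alpha$. We
define a set $F$ of reals $\alpha$ by cases. In each case we consider
$\alpha\in F$, $g'\in{\cal G}'$, and a real $\beta$ whose $g'$-expansion begins
with the same $t$ digits as the $g$-expansion of $\alpha$.

{\it Case 1: $b$ is the least scale.} Define $F$ by $x\ge b/2$ and $z\ge3/4$.
Since $g'_t\ge b+1$ and $y\ge1/2$,
\[
B(\alpha-\beta)\ge y-\frac{x+1}{b+1}=\frac{y+z-1}{b+1}\ge\frac1{8b}.
\]
Here $Bb\le2^k$, so $\alpha-\beta\ge2^{-k-3}$.

{\it Case 2: $b$ is the greatest scale and $Bb\le2^{k+1}$.} Define $F$ by
$x\ge b/2$ and $z<1/4$. Since $g'_t\le b-1$,
\[
B(\beta-\alpha)\ge\frac{x}{b-1}-y=\frac{y-z}{b-1}\ge\frac1{4b},
\]
so $\beta-\alpha\ge2^{-k-3}$.

{\it Case 3: $b$ is the greatest scale and $Bb>2^{k+1}$.} Define $F$ by
$x\ge b/2$. Now $x\ge b/2>g'_t$, so no such $\beta$ exists.

In every case $\lambda(F)\ge1/12$, and $F$ is a disjoint union of intervals of
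length at least $2^{-k-3}$. Cells of rank $j$ have length at most $2^{-k-9}$. So
the union $E$ of those contained in $F$ has measure at least
$\frac{31}{32}\cdot\frac1{12}>\frac1{16}$.

A word which is long for $(j,g,E)$ has length at least $t$, because
$B\le2^k<2^{20j}$. If such a word violated separation, we would get $\alpha$ and
$\beta$ as above in one cell. The three cases exclude this.
\end{proof}

The {\it density function} of an item $(j,g,E)$ is defined on $g$-admissible
words by
\[
a(\sigma)=\lambda\bigl(T_j\cap E\cap I_g(\sigma)\bigr)/\mu_g(\sigma).
\]
Note that $0\le a\le1$, and that $\sum_{\sigma\in S}a(\sigma)\mu_g(\sigma)\le w_j$
for every prefix-free set $S$ of $g$-admissible words.

\begin{lem}\label{overlap}
Let $(j,g,E)$ and $(j',g',E')$ be separated items with density functions $a$ and
$a'$. If $S$ is a finite prefix-free set of words admissible for both $g$ and
$g'$, then
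\[
\sum_{\sigma\in S}a(\sigma)\,a'(\sigma)\min\bigl(\mu_g(\sigma),\mu_{g'}(\sigma)\bigr)
\le256\,w_jw_{j'} .
\]
\end{lem}
\begin{proof}
Assume $j\le j'$. Write $w=w_j$ and $w'=w_{j'}$; both are at least $2^{-j'}$. In
this proof all words are admissible for both sequences, $B_n=g_1\cdots g_n$ and
$B'_n=g'_1\cdots g'_n$. Put
\[
u(\sigma)=\min\bigl(\mu_g(\sigma),\mu_{g'}(\sigma)\bigr),\qquad
\Delta_n=\prod_{t\le n}\frac{\max(g_t,g'_t)}{\min(g_t,g'_t)},\qquad
\Lambda=2^{4j'} .
\]
The sum of $u$ over a prefix-free set of extensions of $\rho$ is at most
$u(\rho)$.

\smallskip
{\it Step 1: removing easy words.} By (\ref{coarse}), the words which are not
long for the first item contribute at most $3w\sum a'\mu_{g'}\le3ww'$. The same
bound holds for the second item. Next, if $n$ is least with $\Delta_n>\Lambda$,
then the words of length at least $n$ contribute at most
\[
\sum_{|\rho|=n}u(\rho)=\frac{\prod_{t\le n}\min(g_t,g'_t)}{\max(B_n,B'_n)}
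\le\Delta_n^{-1/2}\le ww'.
\]
At a total cost of $7ww'$ we may therefore assume that every $\sigma\in S$ is
long for both items and satisfies $\Delta_{|\sigma|}\le\Lambda$.

Let $c$ range over the cells of rank $j$ in $E$, and $c'$ over the cells of rank
$j'$ in $E'$. Let $z_c(\sigma)$ be the density of $Z_c$ in $I_g(\sigma)$, and
$z'_{c'}(\sigma)$ the density of $Z_{c'}$ in $I_{g'}(\sigma)$. Then
$aa'=\sum_{c,c'}z_cz'_{c'}$. On $S$ the terms with $c=c'$ vanish, by separation.
We shall prove
\begin{equation}\label{half}
\sum_{c'}\sum_{\sigma\in S}a_{c'}(\sigma)\,z'_{c'}(\sigma)\,u(\sigma)\le113\,ww',
\qquad\text{where }a_{c'}=\sum_{c\prec c'}z_c\le a .
\end{equation}
Terms with $c'\prec c$ occur only if $j=j'$, and then they obey the same bound by
symmetry. As $7+2\cdot113\le256$, this suffices.

For a cell $c'$ with frequency $L=L_{c'}$ define
\[
n_1(c')=\min\{n:B'_n\ge L/\Lambda\},\qquad
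n_2(c')=\min\{n:B'_n\ge L/w'\}.
\]
We have $1\le n_1(c')\le n_2(c')$. If $c'\prec c''$ are both of rank $j'$, then
$n_2(c')\le n_1(c'')$, because $L_{c''}\ge2^{20j'}L_{c'}$. We omit the argument
$c'$ when it is clear.

\smallskip
{\it Step 2: bad cells.} Call $c'$ {\it bad} if $\Delta_{n_1}\le\Lambda$ and
$\Delta_{n_2}>2\Delta_{n_1}$. The number $\Delta_{n_1}$ at least doubles from one
bad cell to the next, so there are at most $4j'+1$ bad cells. Each contributes at
most $\lambda(Z_{c'})=w'2^{-10j'}$ to (\ref{half}). Together they contribute at
most $w'2^{-j'}\le ww'$.

\smallskip
{\it Step 3: terms with $|\sigma|<n_1(c')$.} For these terms
$|I_{g'}(\sigma)|>1/L_{c'}$, so $z'_{c'}(\sigma)\le2w'$ by (\ref{periodic}).
Since $\sigma$ is long, $I_{g'}(\sigma)$ meets at most two cells of rank $j'$.
These terms thus contribute at most $4w'\sum a\mu_g\le4ww'$.

\smallskip
{\it Step 4: the remaining terms, for one cell.} We are left with cells $c'$
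satisfying $\Delta_{n_1}\le\Lambda$ and $\Delta_{n_2}\le2\Delta_{n_1}$, and words
of length at least $n_1$. Fix such a cell and put $L=L_{c'}$.

The scale at position $n_1$ may be very large, so we group its digits. The number
of digits admissible at this position for both sequences is
\[
\min(g_{n_1},g'_{n_1})\ge\frac{g'_{n_1}}{\Lambda}
=\frac{B'_{n_1}}{\Lambda B'_{n_1-1}}>\frac{B'_{n_1}}{L}.
\]
Hence these digits can be split into runs of consecutive digits whose sizes lie
in $[D,2D)$, where $D=\lceil B'_{n_1}/L\rceil$. A {\it block} $Q$ is the set of
words $\rho x$, where $\rho$ is a fixed word of length $n_1-1$ and $x$ ranges
over one run. The unions $I_g(Q)$ and $I_{g'}(Q)$ of the corresponding intervals
are again intervals. Using $1/B'_{n_1}\le\Lambda/L$ and
$\Delta_{n_1}\le\Lambda$, we get
\begin{equation}\label{block}
\frac1L\le|I_{g'}(Q)|\le\frac{4\Lambda}{L},\qquad
|I_g(Q)|=\gamma\,|I_{g'}(Q)|\le\frac{4\Lambda^2}{L},\qquad
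\text{where }\gamma=\frac{B'_{n_1}}{B_{n_1}} .
\end{equation}
Let $S_Q$ be the set of words in $S$ with a prefix in $Q$. We claim that
\begin{equation}\label{oneblock}
\sum_{\sigma\in S_Q}z'_{c'}(\sigma)\,u(\sigma)\le12\,w'\,|I_g(Q)| .
\end{equation}

If $n_1\le|\sigma|\le n_2$, then
$u(\sigma)\le\mu_g(\sigma)\le2\gamma\,\mu_{g'}(\sigma)$, since
$\Delta_{n_2}\le2\Delta_{n_1}$. Let
\[
Z^+=\{\beta\in{\mathbb R}:\{L\beta+w'\}<3w'\}\supseteq Z_{c'} .
\]
A word $\sigma\in S_Q$ of length at most $n_2$ contributes at most
$2\gamma\,\lambda(Z^+\cap I_{g'}(\sigma))$ to (\ref{oneblock}). Group the longer
words by their prefix $\rho$ of length $n_2$. A group contributes nothing unless
$I_{g'}(\rho)$ meets $Z_{c'}$. In that case $I_{g'}(\rho)\subseteq Z^+$, because
$|I_{g'}(\rho)|\le w'/L$, and the group contributes at most
$u(\rho)\le2\gamma\,\lambda(Z^+\cap I_{g'}(\rho))$. All these $g'$-intervals are
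disjoint and lie in $I_{g'}(Q)$. By (\ref{periodic}) and (\ref{block}), the total
is at most
\[
2\gamma\,\lambda(Z^+\cap I_{g'}(Q))\le2\gamma\cdot3w'\cdot2|I_{g'}(Q)|
=12\,w'\,|I_g(Q)|,
\]
as claimed.

\smallskip
{\it Step 5: summing over the cells.} Call a block $Q$ for $c'$ {\it relevant} if
$I_{g'}(Q)$ meets $c'$ and $I_g(Q)$ meets some $Z_c$ with $c\prec c'$. Only
relevant blocks contribute to (\ref{half}). Let $R$ be the union, over the cells
$c$ of $E$, of the closed $(w/L_c)$-neighbourhoods of $Z_c$. Each $Z_c$ consists
of intervals of length $w/L_c$, so $\lambda(R)\le3w$. If $c\prec c'$, then
\[
4\Lambda^2/L_{c'}\le2^{2-12j'}/L_c\le w/L_c .
\]
By (\ref{block}), $I_g(Q)\subseteq R$ for every relevant block.

A point $\alpha$ lies in $I_g(Q)$ for at most three pairs $(c',Q)$ with $Q$
relevant for $c'$. Indeed, for fixed $c'$ the intervals $I_g(Q)$ are disjoint.
Each block in question contains a prefix of the $g$-expansion of $\alpha$. If
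$\rho$ is the longest of these prefixes, then $I_{g'}(\rho)$ lies in all the
intervals $I_{g'}(Q)$. By (\ref{block}) each of these intervals is shorter than a
cell of rank $j'$, and each meets its own cell $c'$. So all these cells are
within less than one cell length of a common point, and there are at most three
of them.

It follows that the lengths $|I_g(Q)|$, over all relevant pairs, add up to at
most $3\lambda(R)\le9w$. By (\ref{oneblock}) and $a_{c'}\le1$, the remaining
terms contribute at most $108\,ww'$. With Steps 2 and 3 this proves (\ref{half}).
\end{proof}

\subsection*{Counting the candidates}

\begin{proof}[Proof of Lemma~\ref{cover}]
Call a sequence of scales $g$ a {\it $j$-candidate} if there is a finite
prefix-free set $S$ of $g$-admissible words such that
\begin{equation}\label{candidate}
p(\sigma)>\mu_g(\sigma)\text{ for all }\sigma\in S,\qquad
\lambda\Bigl(T_j\setminus\bigcup_{\sigma\in S}I_g(\sigma)\Bigr)<\frac{w_j}{32}.
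\end{equation}
Let ${\cal C}_j$ be the finite set of $k_j$-trunks of $j$-candidates. The trunk
and (\ref{candidate}) depend only on a finite part of $g$, and $p$ is lower
semicomputable. So the sets ${\cal C}_j$ are uniformly c.e. Put
$r_j=\lfloor\log\card{\cal C}_j\rfloor$, with $r_j=0$ if ${\cal C}_j$ is empty.
We first show that
\begin{equation}\label{weight}
\sum_jr_jw_j\le2^{-8}.
\end{equation}

Take finitely many ranks $j$. For each of them, Lemma~\ref{separation} gives
$r_j$ pairwise separated items made from $j$-candidates. Number all these items
by $i$. Let $a_i$, $\mu_i$, $S_i$ and $v_i$ be, respectively, the density
function, the function $\mu_g$, a set as in (\ref{candidate}), and the number
$w_j$ belonging to item $i$. Put $W=\sum_iv_i$.

Give $\Omega=\{(\sigma,\xi):\sigma\in\N^*,\ 0\le\xi<p(\sigma)\}$ the product of
counting measure and Lebesgue measure. Its total measure is at most
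$\varepsilon$. Define $\varphi_i(\sigma,\xi)=a_i(\sigma)$ if $\sigma\in S_i$ and
$\xi<\mu_i(\sigma)$, and $\varphi_i(\sigma,\xi)=0$ otherwise. For an item
$(j,g,E)$ we have $\lambda(T_j\cap E)\ge w_j/16$. So (\ref{candidate}) gives
\[
\int_\Omega\varphi_i=\sum_{\sigma\in S_i}a_i(\sigma)\mu_i(\sigma)\ge\frac{v_i}{32},
\qquad\text{while}\qquad\int_\Omega\varphi_i^2\le\int_\Omega\varphi_i\le v_i .
\]
For $i\ne i'$, Lemma~\ref{overlap} applied to $S_i\cap S_{i'}$ gives
$\int_\Omega\varphi_i\varphi_{i'}\le256\,v_iv_{i'}$. By the Cauchy--Schwarz
inequality,
\[
2^{-10}W^2\le\Bigl(\int_\Omega\sum_i\varphi_i\Bigr)^2
\le\varepsilon\,(W+256\,W^2)=2^{-19}W+2^{-11}W^2 .
\]
Hence $W\le2^{-8}$, which proves (\ref{weight}).

The function $j\mapsto r_jw_j$ is lower semicomputable. By the coding theorem,
$r_jw_j=O(2^{-H(j)})$.

Now let $d$ be as in the hypothesis. Given $k\ge1$, choose $j$ with
$(k_j,l_j)=(k,H(k)+d+1)$. From here on, constants may depend on $p$ and $d$ but
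not on $k$. The number $j$ determines $k$, and a shortest program for $k$
determines $j$, so $H(j)=H(k)+O(1)$. As $w_j=2^{-H(k)-d-1}$, we get $r_j=O(1)$,
and hence $\card{\cal C}_j=O(1)$.

The interior of $T_j$ lies in $O_d$. By hypothesis, the intervals $I_f(\sigma)$
of the prefix-minimal admissible words with $p(\sigma)>\mu_f(\sigma)$ cover
almost all of $T_j$. Finitely many of them cover all but less than $w_j/32$ of
it, so $f$ is a $j$-candidate. Its $k$-trunk is therefore determined by $j$ and
by a bounded position in the enumeration of ${\cal C}_j$.

Finally, $k$ and this trunk determine the first $k$ bits of the set
$\{B_n:n\ge1\}$ of products of $f$. These bits thus have complexity at most
$H(j)+O(1)=H(k)+O(1)$, and $f$ is $K$-trivial.
\end{proof}

\section{From Random Reals to Incompressible Digits}

The implication from randomness to (\ref{incompressible}) can hold for
complicated scales, because the digits of a random real may reveal them. It
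characterizes $K$-triviality only when it is required throughout a degree.

\begin{theo}\label{second}
Let $A\subseteq\N$.
\begin{enumerate}
\item There is a sequence of scales $f\equiv_TA$, with values in $\{2,3\}$, such
that every Cantor--random $\x\in\XF$ is strongly Chaitin--Cantor--random.
\item The set $A$ is $K$-trivial if and only if, for every sequence of scales
$f\equiv_TA$, every Cantor--random $\x\in\XF$ is weakly Chaitin--Cantor--random.
\end{enumerate}
\end{theo}
\begin{proof}
For the first statement, build $f$ from consecutive segments. The $i$th segment
consists of $4i$ scales, all equal to $3$ if the $i$th bit of $A$ is $1$, and all
equal to $2$ otherwise. Consider any of the $2^{i-1}$ possible choices of the
first $i-1$ segments, followed by a segment of $3$'s. The reals with no digit $2$
in this last segment form a finite union of rational intervals of measure
$(2/3)^{4i}$, and $\sum_i2^{i-1}(2/3)^{4i}<\infty$.

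Let $\x$ be Cantor--random. By Solovay's criterion, for all but finitely many $i$
the $i$th segment of $f$ consists of $3$'s exactly when the corresponding digits
of $\x$ include a $2$. So $I_f(\x(n))$ can be computed from $\x(n)$, a fixed
finite table, and one bit for the last segment. Thus
$H(I_f(\x(n)))\le H(\x(n))+O(1)$, and Lemma~\ref{intervals} gives
$H(\x(n))-\log B_n\to\infty$.

For the second statement, one direction is contained in Theorem~\ref{main}.
Assume that $A$ is not $K$-trivial. By the prime number theorem, a search finds
integers $G_n$ and pairwise distinct primes $q_\tau$, indexed by nonempty binary
strings, such that
\[
4^n\le(1-2^{-n})G_n\le q_\tau\le G_n\qquad(|\tau|=n).
\]
Let $b_n=q_{A(n)}$. Then $f\equiv_TA$ and $G_1\cdots G_n\le4B_n$. Let $B(\tau)$
be the product of the primes attached to the nonempty prefixes of $\tau$. For
$1\le l\le2|\tau|$ put
\[
E(\tau,l)=\{\alpha\in[0,1):\{B(\tau)\alpha\}<2^{-l}\}.
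\]

Suppose that $d\ge1$, $l=H(n)+d\le2n$ and $\alpha^{\x}\in E(A(n),l)$. Then
$x_{n+1}<2^{-l}G_{n+1}$. So $\x(n+1)$ belongs to a list, computable from $n$ and
$l$, of at most $2^{1-l}G_1\cdots G_{n+1}\le2^{3-l}B_{n+1}$ words. Giving a
shortest program for $n$, a program for $d$, and a position in this list, we get
\begin{equation}\label{dip}
H(\x(n+1))\le\log B_{n+1}-d+2\log d+O(1),
\end{equation}
with a constant independent of $n$, $d$ and $\x$.

Fix an effectively closed set $P\subseteq[0,1]$ of positive measure consisting of
random reals. We claim that for every $d\ge1$ and every interval $J$ with
$\lambda(P\cap J)>0$ there is an $n$ with $H(n)+d\le2n$ and
\[
\lambda\bigl(P\cap J\cap E(A(n),H(n)+d)\bigr)>0 .
\]
Given the claim, we can choose nested closed intervals $J_1\supseteq
J_2\supseteq\cdots$, each meeting $P$ in positive measure, with $J_d$ contained
in such a set $E(A(n),H(n)+d)$. By compactness some point of $P$ lies in all of
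them. Its expansion is Cantor--random, and violates (\ref{incompressible}) by
(\ref{dip}).

Suppose that the claim fails for $d$ and $J$. By the Lebesgue density theorem we
may shrink $J$ to a rational interval with $\lambda(J\setminus P)\le2^{-7}|J|$.
Fix $n_0\ge1$ with $B_{n_0}\ge2/|J|$ and $H(n)+d\le2n$ for all $n\ge n_0$. For
$\tau\sqsupseteq A(n_0)$, let $v_\tau$ be the largest $2^{-l}$, $1\le l\le2|\tau|$,
such that
\[
\lambda\bigl(P\cap J\cap E(\tau,l)\bigr)<2^{-l}|J|/4 ,
\]
and let $v_\tau=0$ if there is none. This function is lower semicomputable, and
$v_{A(n)}\ge2^{-H(n)-d}$ for $n\ge n_0$. When $v_\tau=2^{-l}$, put
$Y_\tau=J\cap E(\tau,l)$. By (\ref{periodic}),
\[
\lambda(Y_\tau)\le2v_\tau|J|,\qquad\lambda(Y_\tau\setminus P)\ge v_\tau|J|/4 .
\]

Take $\tau\ne\tau'$ with $|\tau|\le|\tau'|$ and $v_\tau,v_{\tau'}>0$. Write
$B(\tau)=Dm$ and $B(\tau')=Dm'$ with $m,m'$ coprime. Then $D\ge B_{n_0}$, and
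$m'\ge q_{\tau'}\ge1/v_\tau$, since $q_{\tau'}$ does not divide $B(\tau)$. Adding
multiples of $1/m'$ to a real $\beta$ fixes $\{m'\beta\}$ and moves $\{m\beta\}$
through $m'$ equally spaced values. So the set of $\beta\in[0,1)$ with
$\{m\beta\}<v_\tau$ and $\{m'\beta\}<v_{\tau'}$ has measure at most
$v_{\tau'}(v_\tau+1/m')\le2v_\tau v_{\tau'}$. Substituting $\beta=D\alpha$ and
using (\ref{periodic}), we obtain
$\lambda(Y_\tau\cap Y_{\tau'})\le4v_\tau v_{\tau'}|J|$.

Let $W$ be the sum of finitely many positive $v_\tau$. The Cauchy--Schwarz
inequality on $J\setminus P$, applied to the sum of the indicator functions of
the sets $Y_\tau$, gives
\[
(W|J|/4)^2\le2^{-7}|J|\cdot(2W+4W^2)|J|,
\]
so $W\le1/2$. By the coding theorem, $H(A(n))\le H(n)+O(1)$, a contradiction.
\end{proof}

Together with Theorem~\ref{main}, this shows that every degree which is not
$K$-trivial contains scales of two kinds. For the first kind, with values in
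$\{2,3\}$, the Cantor--random sequences form a proper subset of the weakly
Chaitin--Cantor--random ones. For the second kind, the two classes are
incomparable.

\begin{open}
For which individual sequences $f$ is every Cantor--random sequence weakly
Chaitin--Cantor--random? For which $f$ do the weak and the strong notions
coincide?
\end{open}

\section{On the Meaning of Randomness When the Scales Are Unknown}

In \cite{css} the scales model the resolution of successive observations, and
the digits model their outcomes. An observer who is given the scales has no
difficulty: by Lemma~\ref{relative}, incompressibility and randomness agree once
both are taken relative to $f$.

An observer who has only the outcomes is in a different position.
Theorem~\ref{main} says that incompressibility of the record certifies the
randomness of the measured real exactly when the scales are $K$-trivial. By
(\ref{low}), this means that knowing them would shorten no description by more
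than a constant. Some noncomputable scales have this property, but scales
produced by tossing a coin between $2$ and $3$ almost surely do not. For such
scales there is always a non-random real whose record is incompressible, even in
the strong sense.

\begin{thebibliography}{99}

\bibitem{ailt} S. Albeverio, G. Ivanenko, M. Lebid, G. Torbin. On the Hausdorff
dimension faithfulness and the Cantor series expansion, arXiv:1305.6036.

\bibitem{bll} G. Barmpalias, A. Lewis-Pye, A. Li. Pointed computations and
Martin-L\"of randomness, arXiv:1608.02081.

\bibitem{bb} A. A. Beros, K. A. Beros. Normal numbers and limit computable Cantor
series, arXiv:1404.2178.

\bibitem{bm} L. Bienvenu, J. S. Miller. Randomness and lowness notions via open
covers, {\em Ann. Pure Appl. Logic} 163 (2012), 506--518.

\bibitem{cj} C. Calude, H. J\"urgensen. Randomness as an invariant for number
representations, in {\em Results and Trends in Theoretical Computer Science},
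LNCS 812, Springer, 1994, 44--66.

\bibitem{css} C. S. Calude, L. Staiger, K. Svozil. Randomness relative to Cantor
expansions, arXiv:nlin/0304019, 2003.

\bibitem{dh} R. G. Downey, D. R. Hirschfeldt. {\em Algorithmic Randomness and
Complexity}, Springer, New York, 2010.

\bibitem{hw} P. Hertling, K. Weihrauch. Randomness spaces, in {\em Automata,
Languages and Programming}, LNCS 1443, Springer, 1998.

\bibitem{hr} M. Hoyrup, C. Rojas. Computability of probability measures and
Martin-L\"of randomness over metric spaces, {\em Inform. and Comput.} 207 (2009),
830--847.

\bibitem{kh} B. Kjos-Hanssen. Base dependence and lowness for
Kolmogorov--Loveland randomness, arXiv:2611.39150.

\bibitem{kms} B. Kjos-Hanssen, J. S. Miller, R. Solomon. Lowness notions, measure
and domination, {\em J. London Math. Soc.} 85 (2012), 869--888.

\bibitem{km} R. Kuyper, J. S. Miller. Nullifying randomness and genericity using
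symmetric difference, {\em Ann. Pure Appl. Logic} 168 (2017), 1692--1699.

\bibitem{nps} S. Nandakumar, S. Pulari, Akhil S. Point-to-set principle and
constructive dimension faithfulness, arXiv:2403.08278.

\bibitem{nies} A. Nies. Lowness properties and randomness, {\em Adv. Math.} 197
(2005), 274--305.

\bibitem{nst} A. Nies, F. Stephan, S. A. Terwijn. Randomness, relativization and
Turing degrees, {\em J. Symbolic Logic} 70 (2005), 515--535.

\bibitem{staiger} L. Staiger. The Kolmogorov complexity of real numbers,
{\em Theoret. Comput. Sci.} 284 (2002), 455--466.

\end{thebibliography}
\end{document}
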